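\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}

\newtheorem{theorem}{Theorem}[section]

\title{Pareto-Optimal Connected Allocations on Trees:\\ A Short Proof of Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible items that form the vertices of a tree, where every agent must receive a connected bundle. Igarashi and Peters proved that finding a Pareto-optimal allocation is NP-hard for binary additive valuations, even on trees of bounded pathwidth, bounded diameter, or maximum degree~3. Their proof consists of three successive reductions. We give one short reduction from satisfiability that covers every case. It also shows that hardness persists when each agent approves at most four items, and when pathwidth~2 and maximum degree~3 are imposed together. A greedy algorithm for caterpillars shows that, for binary valuations, none of the bounds on the tree can be lowered.
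\end{abstract}

\section{Introduction}

Pareto-optimality is among the weakest demands one can make of an allocation: it should be impossible to help one agent without hurting another. When bundles are unrestricted and valuations are additive, the demand is met by handing each item to an agent who values it most.

This rule breaks down in the model of Bouveret et al.~\cite{BCEIP}, where the items are the vertices of a graph and bundles must be connected, as is natural for plots of land or time slots. Igarashi and Peters~\cite{IP} showed that a Pareto-optimum can still be found efficiently on paths and on stars. Their main hardness theorem says that on trees the task is NP-hard, even for binary additive valuations, and even if the tree has bounded pathwidth, bounded diameter, or maximum degree~3.

The obstacle to proving this is that Pareto-optimality permits very lopsided outcomes. An agent may stretch her bundle across the tree, collect everything she likes, and so ruin the gadgets of a reduction. The proof in~\cite{IP} deals with this in three stages. It first reduces \textsc{Exact-3-Cover} to the problem on forests. It then joins two copies of the forest at a centre, which gives bounded diameter and pathwidth. For bounded degree it builds a different tree, in which many copies hang from separate arms, and the arms hang from a path of further vertices.

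We attach copies of a small gadget to a single path, in round-robin order. With $s$ copies, an agent who links two parts of her own copy uses up more than a $1/s$ fraction of the path, so there is a copy in which nobody does this. The count remains valid when the path is contracted to a point. One argument therefore gives both bounded degree and bounded diameter.

\smallskip
\noindent\textbf{Contributions.}
\begin{itemize}
\item We give a self-contained proof of the hardness theorem for trees by a single reduction (Theorem~\ref{thm:hard}). It applies to trees of pathwidth~2 and maximum degree~3, and to trees of pathwidth~2 and diameter~4. Each agent approves at most four items, and each item is approved by at most two agents.
\item We show that for binary valuations a Pareto-optimum on a caterpillar can be found in polynomial time (Theorem~\ref{thm:cat}). This answers the binary case of a question in~\cite{IP}, and shows that the bounds above are tight (Table~\ref{tab}). The hardness proof does not use this result.
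\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{lccc}
\toprule
& pathwidth & diameter & maximum degree\\
\midrule
poly-time (Theorem~\ref{thm:cat}) & $\le 1$ & $\le 3$ & $\le 2$\\
NP-hard (Theorem~\ref{thm:hard}) & $2$ & $4$ & $3$\\
\bottomrule
\end{tabular}
\caption{Finding a Pareto-optimum on a tree with binary additive valuations. Hardness is under Turing reductions.}
\label{tab}
\end{table}

\noindent\textbf{Related Work.}
The closest work is~\cite{IP}, which contains the only earlier proof of the theorem that we know. We keep two of its ideas. The first is to copy an instance and find an undisturbed copy by the pigeonhole principle. The second is that if all agents can reach their best attainable values at once, then they do so in every Pareto-optimum; Aziz, Brandt and Harrenstein~\cite{ABH} used this idea earlier for hedonic games. What we add is the round-robin layout, which merges the three stages into one, and the use of two-item pieces. Our caterpillar algorithm builds on the left-to-right procedure for paths in~\cite{IP}. We do not revisit the results of that paper on fairness or on non-additive valuations.

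Our gadget, in which a variable blocks one of its two literals and each clause needs room at an unblocked literal, is familiar from scheduling. See Ebenlendr, Kr\v{c}\'al and Sgall~\cite{EKS}, and the earlier reduction of Lenstra, Shmoys and Tardos~\cite{LST}. In connected allocation, Misra et al.~\cite{MSVV} and Kawase, Roy and Sanpui~\cite{KRS} showed that maximising welfare is NP-hard for sparse binary valuations, and Bandopadhyay et al.~\cite{BDDHS} studied the parameterized complexity of welfare maximisation. Hardness of maximising welfare does not imply hardness of finding a Pareto-optimum: on paths the first problem is hard and the second is easy.

\section{Preliminaries}

The \emph{items} are the vertices of a tree $G=(V,E)$, and a \emph{bundle} is a connected, possibly empty, set of items. Valuations are \emph{binary and additive}: each agent $i$ \emph{approves} some of the items, and $u_i(X)$ is the number of items in $X$ that she approves.

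A \emph{partial allocation} $\pi$ gives the agents pairwise disjoint bundles $\pi(i)$. It is an \emph{allocation} if these bundles cover $V$. We call $\pi'$ a \emph{Pareto-improvement} of $\pi$ if $u_i(\pi'(i))\ge u_i(\pi(i))$ for all $i$, with strict inequality for some $i$. An allocation is \emph{Pareto-optimal} if no allocation is a Pareto-improvement of it.

Since $G$ is connected, any partial allocation can be \emph{completed} at no loss to anyone, by repeatedly adding an unallocated item to an adjacent bundle. (If all bundles are empty, give $V$ to one agent.) Hence a Pareto-optimal allocation has no Pareto-improvement even among partial allocations.

A \emph{tooth} is a pair of adjacent items. A \emph{comb} consists of a path, called the \emph{spine}, and one tooth for each spine vertex, joined to that vertex by a single edge. Contracting the spine to one vertex gives a \emph{spider}. Combs have maximum degree at most~3, and spiders have diameter at most~4, counted in edges.\footnote{The bounded-diameter tree of~\cite{IP} is said there to have diameter~5. Its longest paths have five vertices and four edges, as ours do.} Both have pathwidth at most~2. To see this, walk along the spine, taking one bag for each tooth together with its spine vertex and one bag for each spine edge.

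\section{Finding a Pareto-Optimum on a Tree}

We first treat the easy trees and then prove the hardness theorem. The two subsections are independent.

\subsection{Caterpillars}

A \emph{caterpillar} is a tree containing a path $c_1,\dots,c_k$ such that every vertex off the path is a leaf adjacent to it. Every tree of pathwidth at most~1, diameter at most~3, or maximum degree at most~2 is a caterpillar. Our algorithm sweeps from left to right, serving the agents who can still obtain two approved items, and finishes with a matching.

\begin{theorem}\label{thm:cat}
For binary additive valuations on a caterpillar, a Pareto-optimal allocation can be computed in polynomial time.
\end{theorem}

\begin{proof}
Say that $c_q$ and the off-path leaves adjacent to it have \emph{position} $q$. Let $V_{>p}$ be the set of items of position greater than $p$, and start with $p=0$.

While some unserved agent approves at least two items of $V_{>p}$, do the following. Among these agents, choose an agent $i$ for whom the least position $a$ of an approved item in $V_{>p}$ is smallest, and let $b$ be the greatest position of an item she approves. Serve her the smallest bundle $H_i$ containing her approved items in $V_{>p}$. It consists of those items and $c_a,\dots,c_b$. Then set $p=b$. When the loop ends, match as many unserved agents as possible to distinct unallocated items that they approve. Call the resulting partial allocation $\pi$, and output a completion of it.

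The loop maintains the following invariant: $V_{>p}$ is empty or is a component of the unallocated items, and no unserved agent approves two items in any other component. Indeed, removing $H_i$ from $V_{>p}$ leaves $V_{>b}$, some isolated leaves, and the items with positions strictly between $p$ and $a$. By the choice of $i$, no unserved agent approves two of the last kind.

Let $\pi'$ be an allocation that every agent likes at least as much as $\pi$. It suffices to show that nobody gains. We first prove, by induction on the rounds, that each agent $i$ served in the loop has $H_i\subseteq\pi'(i)$ and does not gain. The bundle $\pi'(i)$ avoids the bundles served earlier and is worth at least~2 to her, so by the invariant it lies in the set $V_{>p}$ of her round. As $u_i(H_i)=u_i(V_{>p})$, she does not gain, and $\pi'(i)$ contains all her approved items in $V_{>p}$. It therefore contains $H_i$.

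The remaining agents' bundles in $\pi'$ avoid every $H_i$. By the invariant and the stopping rule, each is worth at most~1 to its owner. Those of these agents who get value~1 can be matched to distinct approved items, and they include everyone matched in $\pi$. Our matching was maximum, so none of the remaining agents gains either.
\end{proof}

\subsection{Hardness}

Because Pareto-optima always exist, hardness here means that an algorithm for finding one would decide an NP-complete problem. We use \textsc{3-Sat} with at most three literals per clause and with each literal in at most two clauses. This restriction is NP-complete by a standard substitution~\cite{Tovey}: replace the $k$ occurrences of a variable $x$ by new variables $x_1,\dots,x_k$, and force them to be equal by adding the clauses $\neg x_j\vee x_{j+1}$, with indices modulo~$k$.

\begin{theorem}\label{thm:hard}
Suppose that a polynomial-time algorithm finds Pareto-optimal allocations for binary additive valuations on all combs, or on all spiders. Then \textup{P = NP}. This holds even if each agent approves at most four items and each item is approved by at most two agents.
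\end{theorem}

\begin{proof}
Let $\varphi$ be a formula as above, and let $\ell_1,\dots,\ell_s$ list its variables and their negations, so that $s\ge2$. A \emph{family} consists of a tooth $T_\ell$ for each literal $\ell$, together with the following agents.
\begin{itemize}
\item For each variable $x$, an agent with \emph{quota}~2, who approves the four items of $T_x\cup T_{\neg x}$.
\item For each clause, an agent with \emph{quota}~1, who approves one item of $T_\ell$ for each literal $\ell$ of the clause. Since $\ell$ is in at most two clauses, we can use different items for different clauses.
\end{itemize}
There are no other approvals, so no tooth is worth more to an agent than her quota.

Take $s$ disjoint families and a spine $c_1,\dots,c_{s^2}$, and attach the tooth $T_{\ell_j}$ of the $f$th family to $c_{(j-1)s+f}$ (Figure~\ref{fig}). Let $G$ be this comb, or the spider obtained from it. Run the algorithm on $G$ to get a Pareto-optimal allocation $\pi$.

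Say that an agent \emph{straddles} if her bundle meets two teeth of her own family. Such a bundle contains at least $s+1$ of the $s^2$ spine vertices in the comb, and the whole spine in the spider. Either way it contains more than a $1/s$ fraction of the spine, so fewer than $s$ agents straddle. Pick a family $F$ in which nobody straddles. Then no agent of $F$ exceeds her quota in $\pi$. We claim that
\[
\text{$\varphi$ is satisfiable}\iff\text{every agent of $F$ reaches her quota in $\pi$.}
\]
We can find $F$ and test the right-hand side in polynomial time, so the claim proves the theorem.

Suppose that every agent of $F$ reaches her quota. As nobody in $F$ straddles, each variable agent of $F$ owns the whole of one of her two teeth. Make that literal false and its negation true. Each clause agent of $F$ owns an item in the tooth of one of her literals, and this literal is therefore true. So $\varphi$ is satisfied.

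Conversely, fix a satisfying assignment. Empty the bundles of the agents of $F$, and remove the teeth of $F$ from all other bundles. These other bundles keep their value, and they stay connected because each tooth hangs by a single edge. Now, within $F$, give each variable agent the tooth of her false literal, and give each clause agent her approved item in the tooth of a true literal of her clause. The result is a partial allocation in which every agent of $F$ reaches her quota. If some agent of $F$ were below her quota in $\pi$, it would be a Pareto-improvement of $\pi$, which is impossible.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.75cm,y=0.6cm]
\draw[line width=8pt,gray!35,line cap=round,line join=round] (2,2)--(2,0)--(6,0)--(6,2);
\draw (1,0)--(16,0);
\foreach \bl in {0,...,3}{
  \foreach \ff in {1,...,4}{
    \pgfmathtruncatemacro{\pp}{4*\bl+\ff}
    \draw (\pp,0)--(\pp,2);
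    \draw[fill=white] (\pp,0) circle (2.2pt);
    \fill (\pp,1) circle (2.2pt);
    \fill (\pp,2) circle (2.2pt);
    \node at (\pp,-0.8) {\small $\ff$};
  }
}
\draw (0.8,2.6)--node[above]{$T_x$}(4.2,2.6);
\draw (4.8,2.6)--node[above]{$T_{\neg x}$}(8.2,2.6);
\draw (8.8,2.6)--node[above]{$T_y$}(12.2,2.6);
\draw (12.8,2.6)--node[above]{$T_{\neg y}$}(16.2,2.6);
\end{tikzpicture}
\caption{The comb for $s=4$, with the family of each tooth written below it. The shaded bundle joins two teeth of family~2 and takes five of the sixteen spine vertices.}
\label{fig}
\end{figure}

The intermediate result of~\cite{IP}, on disjoint unions of three-vertex paths, follows from the same construction. Delete the spine edges of the comb, so that nobody can straddle, and add $s^2$ agents who approve nothing. In the last paragraph of the proof, empty their bundles too. When completing the partial allocation, give each wholly unallocated path to a different one of them.

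\section{Conclusion}

We have seen that one reduction proves all cases of the hardness theorem of Igarashi and Peters for trees. For binary valuations the boundary is sharp: the problem is easy when every item is within distance one of some path, and hard when distance two is allowed.

Our caterpillar algorithm relies on binary valuations, since it uses the fact that two approved items are always worth more than an isolated leaf. We do not know whether caterpillars remain easy for general additive valuations. The corresponding question for cycles, also raised in~\cite{IP}, is not addressed by our arguments.

\end{document}
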